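\documentclass[reqno,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\loc{\mathrm{loc}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Second order estimates for the $p$-Laplace equation\\ with data in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, for every $1<p<\infty$ and in every dimension, that the gradient of the stress $|\nabla u|^{p-2}\nabla u$ belongs to the Hardy space $\cH^1$ if and only if $\Delta_pu$ does, and that the same holds in $\cH^q$ for all $q<1$ close to $1$. We also obtain local estimates and solvability for data in $\cH^q$, which need not be measures. The proofs rest on the Lewy--Stampacchia bound and the $L^1$-contraction property for a two-phase obstacle problem.
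\end{abstract}

\section{Introduction}

Let $n\geq2$, $1<p<\infty$ and $A(\xi)=|\xi|^{p-2}\xi$. This paper is concerned with the differentiability of the \emph{stress} $V=A(\nabla u)$ of a solution of
\begin{equation}\label{eq}
-\Delta_pu:=-\dv A(\nabla u)=f,
\end{equation}
when $f$ belongs to a real Hardy space $\cH^q$, $q\leq1$. For $p=2$, the matrix $\nabla V$ is the Hessian of $u$, a singular integral of $f$. By the results of Calder\'on and Zygmund \cite{CZ}, it belongs to $L^q$ together with $f$ if $1<q<\infty$, but only to weak $L^1$ if $f$ is merely integrable. The theorem of Fefferman and Stein \cite{FS} restores the strong estimate for $q\le 1$, in the form
\begin{equation}\label{goal}
\|\nabla V\|_{\cH^q}\leq C\|f\|_{\cH^q}.
\end{equation}
We ask whether \eqref{goal} survives for $p\neq2$.

The second order theory for \eqref{eq} is recent. Cianchi and Maz'ya \cite{CM} proved that $f\in L^2$ implies $V\in W^{1,2}$, for every $p$, and raised the question of a corresponding theory for other exponents and other function spaces. Guarnotta and Mosconi \cite{GM} obtained $W^{1,q}$ estimates when $q>1$ and either $p$ or $q$ is close to $2$. Differentiability of order less than one was established by Avelin, Kuusi and Mingione \cite{AKM} for measure data, and by Balci, Diening and Weimar \cite{BDW} for data in divergence form. Very recently, De Filippis, Kuusi and Mingione \cite{DKM} obtained nonlinear analogues of the Calder\'on--Zygmund theorems, in particular the weak type $(1,1)$ estimate for the approximate gradient of the stress.

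As far as we know, no form of \eqref{goal} is available for $p\neq2$. It cannot follow from estimates involving only the size of $f$, since it expresses a cancellation between $f^+$ and $f^-$, and the linear proof, which adds up the contributions of the atoms of $f$, has no counterpart. Indeed, some classical consequences of \eqref{goal} are false: Firoozye \cite{Fi} found unbounded solutions for $p=n\geq3$ and $f\in\cH^1_\loc$. Nevertheless, we prove \eqref{goal} for $q=1$, and also for $q$ in an interval below $1$, for all $p$ and $n$. We do not determine the optimal interval, but we show that it may be smaller than in the linear case.

Our method comes from the $L^1$ theory of obstacle problems of Rodrigues, Sanch\'on and Urbano \cite{RSU}, which builds on Br\'ezis and Strauss \cite{BS}. There, the reaction of the obstacle is bounded by the Lewy--Stampacchia inequalities and identified on the coincidence set, and an $L^1$-contraction converts information on the data into information on the measure of that set. We use $u$ itself as the obstacle, and solve
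\begin{equation}\label{obst}
-\Delta_pv_\lambda\in\lambda\sign(u-v_\lambda),\qquad\lambda>0.
\end{equation}
Then $|\Delta_pv_\lambda|\leq\lambda$, and $v_\lambda=u$ outside a set of measure at most $\|f\|_1/\lambda$. The use of an obstacle problem in place of the Calder\'on--Zygmund decomposition is due, for linear operators, to Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{CJLL,BSD}.

The bound $\|f\|_1/\lambda$ only leads to a weak type estimate, and our main task is to improve it. We show that, where the grand maximal function of $f$ is small, most of the mass of $\Delta_pv_\lambda$ disappears when $\lambda$ is divided by a large constant. The proof is by compactness, in the spirit of Caffarelli and Peral \cite{CP}. It requires a removability theorem, which prevents positive and negative charges from concentrating on the same set without cancelling.

Section \ref{s2} contains the statements. In Section \ref{s3} we solve \eqref{obst} and collect the \textit{a priori} estimates. Section \ref{s4} is devoted to the removability theorem. In Section \ref{s5} we estimate the non-coincidence sets and prove the main results.

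\section{Main results}\label{s2}

We write $(F)_B$ for the mean of $F$ over a ball $B$, $p'=p/(p-1)$, and $T_k(s)=\max\{-k,\min\{k,s\}\}$. For a distribution $f$ and a locally integrable field $V$ on $\R^n$, set
\begin{align*}
\cM f(x)&=\sup_{r>0}\ \sup\big\{|\langle f,\psi\rangle| : \psi\in C_c^\infty(B_r(x)),\ |\nabla\psi|\leq r^{-n-1}\big\},\\
\cN V(x)&=\sup_{r>0}\ \frac1r\,\big(|V-(V)_{B_r(x)}|\big)_{B_r(x)}.
\end{align*}
The symbols $\cM_R$ and $\cN_R$ mean that the suprema are restricted to $r\leq R$. For $n/(n+1)<q\leq1$, the Hardy space $\cH^q$ consists of the distributions with $\|f\|_{\cH^q}:=\|\cM f\|_q<\infty$ (see \cite{St,KS}). We say that $f\in\cH^1_\loc$ if $\cM_Rf$ is integrable on each compact set, for $R$ small. We have $|f|\leq C\cM f$ a.e. in any open set where $f$ is locally integrable. Directly from the definitions,
\begin{equation}\label{easy}
\cM(\dv V)\leq C\cM(\nabla V)\leq C\cN V .
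\end{equation}

\begin{thm}\label{thm1}
There exists $q_0=q_0(n,p)\in(n/(n+1),1)$ such that the following holds for $q_0<q\leq1$. If $u\in W^{1,p}_\loc(\R^n)$, $\nabla u\in L^p(\R^n)$ and $f=-\Delta_pu\in\cH^q$, then $V=A(\nabla u)$ satisfies
\begin{equation}\label{main}
\|\cN V\|_q\leq C\|f\|_{\cH^q},\qquad C=C(n,p,q).
\end{equation}
Hence $\Delta_pu\in\cH^q$ if and only if $\nabla V\in\cH^q$, with comparable quasinorms.
\end{thm}

The local version is stated at unit scale; other balls are reached by scaling.

\begin{thm}\label{thm2}
Let $q_0<q\leq1$, $u\in W^{1,p}(B_4)$, $f=-\Delta_pu$ and $V=A(\nabla u)$. Then
$$\|\cN_1V\|_{L^q(B_1)}\leq C\big(\|\cM_2f\|_{L^q(B_2)}+\|V\|_{L^{p'}(B_4)}\big),\qquad C=C(n,p,q).$$
In particular, the stress of a weak solution of \eqref{eq} with $f\in\cH^1_\loc$ belongs to $W^{1,1}_\loc$.
\end{thm}

Since \eqref{main} does not involve the energy, it yields solutions for arbitrary data in $\cH^q$. Put $q^*=nq/(n-q)$.

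\begin{thm}\label{thm3}
Let $q_0<q\leq1$ and $f\in\cH^q$. There exists a field $V$, which is the limit in $L^1_\loc$ of stresses of finite energy solutions whose data converge to $f$ in $\cH^q$, such that $-\dv V=f$ and
\begin{equation}\label{ex}
\|V\|_{q^*}+\|\nabla V\|_{\cH^q}\leq C\|f\|_{\cH^q}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $(p-1)q^*>1$, then $V=A(\nabla u)$ for a distributional solution $u\in W^{1,1}_\loc(\R^n)$ of \eqref{eq};
\item[(ii)] if $q=1$ and $p<n$, then $V$ is the stress of the unique entropy solution of \eqref{eq} in $\R^n$, in the sense of \cite{B6}.
\end{itemize}
\end{thm}

The condition in (i) holds for $q$ close to $1$ whenever $p>2-1/n$. For $q<1$, the class of data includes distributions that are not measures, and also the distributional Jacobians of maps with gradient in $L^{nq}$ \cite{CLMS}. For $q=1$ we have the following consequences.

\begin{cor}\label{cor}
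{\rm(i)} If $p<n$, $f\in\cH^1$ and $u$ is the entropy solution of \eqref{eq}, then
$$\|\nabla V\|_1+\|V\|_{L^{n/(n-1),1}}\leq C\|f\|_{\cH^1}.$$
If $f=\det\nabla\Phi$, with $\nabla\Phi\in L^n$, the left-hand side is at most $C\|\nabla\Phi\|_n^n$.

{\rm(ii)} If $n\geq3$, $u\in W^{1,n}_\loc$ and $\Delta_nu\in\cH^1_\loc$, then $\nabla u$ belongs to the Lorentz space $L^{n,n-1}_\loc$ and $\exp\big(|u|^{(n-1)/(n-2)}\big)\in L^1_\loc$.
\end{cor}

\begin{rem}
The exponent $(n-1)/(n-2)$ is optimal. Near the origin, the functions $u=\log^a(1/|x|)$, $0<a<(n-2)/(n-1)$, of the type considered in \cite{Fi}, satisfy $\Delta_nu\in L\log L\subset\cH^1_\loc$. Also, $\cH^1$ cannot be replaced by $L^1$: the stress of a radial solution does not depend on $p$, so the radial counterexamples for the Laplacian apply.
\end{rem}

\begin{rem}
For $p=2$, estimate \eqref{main} holds for all $q\in(n/(n+1),1]$. This is not so in general. Let $n=2$ and $1<p<2$. There is a dipole $r^{-\beta}\phi(\theta)$, which is $p$-harmonic, smooth and free of critical points in $\R^2\setminus\{0\}$ (see \cite{Ar}), and whose stress is homogeneous of degree $-\omega$, with
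$$\omega=(\beta+1)(p-1)=\tfrac23\Big(p+\sqrt{p^2-3p+3}\Big)\in(1,2).$$
Replace it in the unit disc by a smooth extension with nondegenerate critical points. The resulting $u$ has $\nabla u\in L^p$, and $\Delta_pu$ is a compactly supported $L^2$ function, which has zero mean because $\omega>1$. Thus $\Delta_pu\in\cH^q$ for all $q\in(2/3,1]$, whereas $\nabla V\notin L^q$ for $q\leq2/(\omega+1)$. Therefore $q_0(2,p)\geq2/(\omega+1)>2/3$.
\end{rem}

\section{The obstacle problem and a priori estimates}\label{s3}

Unless otherwise stated, constants depend only on $n$ and $p$. We use two known results. Let $v$ be a weak solution of $-\Delta_pv=g$, with $g$ bounded, and let $W=A(\nabla v)$. By \cite[Theorem 2.1]{CM} and scaling, $W\in W^{1,2}_\loc$ and
\begin{equation}\label{L2}
\|\nabla W\|_{L^2(B_R)}\leq C\big(\|g\|_{L^2(B_{2R})}+R^{-n/2-1}\|W\|_{L^1(B_{2R})}\big).
\end{equation}
By the Campanato estimates of \cite[Section 5]{DKS}, applied after writing $g$ as the divergence of a H\"older continuous field, there is $\alpha=\alpha(n,p)\in(0,1)$ such that, for every $c\in\R^n$,
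\begin{equation}\label{hol}
\|W-c\|_{C^{0,\alpha}(B_1)}\leq C\big(\|W-c\|_{L^1(B_2)}+\|g\|_{L^\infty(B_2)}\big).
\end{equation}

In this section and in Section \ref{s5}, $\Om$ is either $\R^n$ or $B_4$. We call $u$ a \emph{regular solution} if $u\in W^{1,p}_\loc(\Om)$, $\nabla u\in L^p(\Om)$ and $\Delta_pu\in L^1(\Om)\cap L^\infty(\Om)$. Vector fields are extended by zero outside $\Om$, and $f$ denotes the distribution $-\dv V$ in $\R^n$. In $\Om$ it is the function $-\Delta_pu$.

\begin{prop}\label{p:obs}
Let $u$ be a regular solution and $\lambda>0$. There exists $v_\lambda$, with $u-v_\lambda\in W^{1,p}_0(\Om)$, such that $W_\lambda=A(\nabla v_\lambda)$, $g_\lambda=-\Delta_pv_\lambda$ and $E_\lambda=\{u\neq v_\lambda\}$ have the following properties:
\begin{itemize}
\item[(i)] $|g_\lambda|\leq\lambda$ a.e. in $\Om$, and $g_\lambda=\lambda\sign(u-v_\lambda)$ a.e. in $E_\lambda$;
\item[(ii)] $g_\lambda=f$ a.e. in $\Om\cap\{V=W_\lambda\}$;
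\item[(iii)] $\lambda|E_\lambda|\leq\int_{E_\lambda}|f|\,dx$ and $\|W_\lambda\|_{p'}\leq\|V\|_{p'}$.
\end{itemize}
In particular, $V-W_\lambda\in L^1(\R^n)$, and $v_\lambda=u$ if $\lambda>\|f\|_{L^\infty(\Om)}$.
\end{prop}

\begin{proof}
Let $X=W^{1,p}_0(\Om)\cap L^1(\Om)$, in which $C_c^\infty(\Om)$ is dense. By the Gagliardo--Nirenberg inequality and the direct method, the strictly convex functional
$$J(w)=\frac1p\int_\Om|\nabla u-\nabla w|^p\,dx+\lambda\int_\Om|w|\,dx$$
has a unique minimizer $w\in X$. Set $v_\lambda=u-w$. The variations $w+t\varphi$ give $|\int W_\lambda\cdot\nabla\varphi\,dx|\leq\lambda\|\varphi\|_1$ for $\varphi\in X$, so $|g_\lambda|\leq\lambda$. The variations $(1+t)w$ give $\int g_\lambda w\,dx=\lambda\|w\|_1$, and (i) follows.

Both $V$ and $W_\lambda$ belong to $W^{1,2}_\loc(\Om)$, so their gradients agree a.e. where they coincide. This proves (ii).

Testing the two equations with $T_\eps(w)/\eps$ and using the monotonicity of $A$, we get $\int(f-g_\lambda)T_\eps(w)/\eps\,dx\geq0$. Letting $\eps\to0$ gives the first inequality in (iii), and $J(w)\leq J(0)$ gives the second. Finally, $V-W_\lambda$ belongs to $L^{p'}$ and vanishes a.e. outside $E_\lambda$, which has finite measure.
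\end{proof}

Property (ii) is the counterpart of the locality lemma of \cite{RSU}. The Sobolev regularity of the stress matters here: by \cite{Al}, the divergence of a general field need not vanish a.e. on its zero set.

Let $\kappa\in(0,1)$ be a parameter, to be fixed in Section \ref{s5}; the constants in this section do not depend on it. We enlarge the non-coincidence set by defining
$$h_\lambda(x)=\sup_{r>0}\frac1r\big(|V-W_\lambda|\big)_{B_r(x)},\qquad O_\lambda=\{h_\lambda>\kappa\lambda\}.$$
The set $O_\lambda$ is open, and $V=W_\lambda$ a.e. outside it, by Lebesgue's theorem. Hence, up to null sets,
\begin{equation}\label{EO}
g_\lambda=f\ \text{ in }\Om\setminus O_\lambda,\qquad E_\lambda\subset O_\lambda\cup\{|f|\geq\lambda\}.
\end{equation}

\begin{lem}\label{l:wh}
If $|O_\lambda\cap B_{16}|\leq\eta\leq|B_1|$, then $\int_{B_8}|V-W_\lambda|\,dx\leq C\lambda\eta^{1+1/n}$.
\end{lem}

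\begin{proof}
For $x\in O_\lambda\cap B_8$, let $d$ be the distance from $x$ to the complement of $O_\lambda$. Then $d\leq(\eta/|B_1|)^{1/n}\leq1$ and $B_d(x)\subset O_\lambda\cap B_{16}$. Since $B_{5d}(x)\subset B_{6d}(x')$ for some $x'\notin O_\lambda$,
$$\int_{B_{5d}(x)}|V-W_\lambda|\,dx\leq C\lambda d^{n+1}\leq C\lambda\eta^{1/n}|B_d(x)|.$$
Vitali's covering lemma concludes the proof.
\end{proof}

The next lemma reduces the estimate of $\cN V$ to that of the sets $O_\lambda$. To treat both domains at once, we set
$$\begin{array}{lll}
U_k=\R^n,&e_k=0\quad(k\in\mathbb Z),&\text{if }\Om=\R^n,\\[2pt]
U_k=B_{2-1/k},&e_k=4^{-k}k^{2n+4}\quad(k\geq2),&\text{if }\Om=B_4,
\end{array}$$
and
$$m_k=|O_{2^k}\cap U_k|,\qquad d_k=4^{-k}\int_{U_k\cap\{|f|\leq2^k\}}f^2\,dx+e_k .$$

\begin{lem}\label{l:N}
There is $C_1=C_1(n,p)$ such that
$$\big|\{\cN V>3\cdot2^k\}\cap U_{k-1}\big|\leq C_1(m_k+d_k).$$
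This holds for all $k$ if $\Om=\R^n$, and for $k\geq k(n,p)$ if $\Om=B_4$ and $\|V\|_{p'}\leq1$.
\end{lem}

\begin{proof}
Let $\lambda=2^k$ and $W=W_\lambda$. Outside $O_\lambda$ we have $\cN V\leq2h_\lambda+\cN W\leq2\lambda+\cN W$. By \eqref{EO} and the bound $|g_\lambda|\leq\lambda$,
\begin{equation}\label{g2}
\int_{U_k}g_\lambda^2\,dx\leq\lambda^2(m_k+d_k).
\end{equation}

Suppose $\Om=\R^n$. We claim that $\|V\|_{L^1(B_R)}=O(R)$ as $R\to\infty$. For $p\geq n$ this is H\"older's inequality. For $p<n$ we may assume $u\in L^{np/(n-p)}$. Testing with $T_t(u)$ gives $\int|\nabla T_t(u)|^p\,dx\leq t\|f\|_1$ for all $t>0$, whence $V\in L^{n/(n-1),\infty}$ by \cite[Section 4]{B6}, and the claim follows. As $V-W\in L^1$, the same bound holds for $W$, and letting $R\to\infty$ in \eqref{L2} gives $\|\nabla W\|_2\leq C\|g_\lambda\|_2$. By Poincar\'e's inequality, $\cN W$ is dominated by the Hardy--Littlewood maximal function of $|\nabla W|$. Thus $|\{\cN W>\lambda\}|\leq C\lambda^{-2}\|g_\lambda\|_2^2$, and we conclude by \eqref{g2}.

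Suppose $\Om=B_4$, so that $\|W\|_1\leq C$. The radii of $U_{k-1}$ and $U_k$ differ by at least $k^{-2}$. Let $U$ be the concentric ball halfway between them. Covering $U$ with balls of radius comparable to $k^{-2}$, we obtain from \eqref{L2}
$$\int_U|\nabla W|^2\,dx\leq C\int_{U_k}g_\lambda^2\,dx+Ck^{2n+4}.$$
For $x\in U_{k-1}$, the radii $r>k^{-2}/2$ contribute at most $Ck^{2n+2}$ to $\cN W(x)$, which is less than $\lambda$ for large $k$. The smaller radii are controlled by the maximal function of $|\nabla W|\chi_U$, and we conclude as before.
\end{proof}

\section{A removability theorem}\label{s4}

We shall meet limits of solutions whose data are bounded in $L^1$ and converge to zero only as distributions. Such limits are close to the reachable solutions of Dal Maso and Malusa \cite{DMM}. In this section we show that they are $p$-harmonic. The decomposition \eqref{S} below is modelled on the theory of renormalized solutions \cite{DMOP}, and the idea of locating the concentrated part of the flux by potential theoretic estimates appears, for superharmonic functions, in \cite{KKT}.

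Let $D$ be a ball. If $y$ is finite a.e. and $T_k(y)\in W^{1,p}(D)$ for all $k$, then $\nabla y$ denotes the field that agrees with $\nabla T_k(y)$ on $\{|y|<k\}$. Capacity means $p$-capacity, and a measure is \emph{diffuse} if it does not charge sets of zero capacity. Sobolev functions are represented by their Lebesgue values, which exist outside a set of zero capacity \cite{EG}. If a finite measure $\rho$ equals $-\dv F$, with $F\in L^{p'}(D)$, then $\rho$ is diffuse and $\int\varphi\,d\rho=\int F\cdot\nabla\varphi\,dx$ for all bounded $\varphi\in W^{1,p}_0(D)$ (see \cite[Section 2]{DMOP}). We set $\tau=n/(n-1)$ and use the local embedding $W^{1,p}\subset L^{p\tau}$.

The first result is a variant of the weak Harnack inequality, proved by Moser's iteration (\textit{cf.} \cite{Tr}). It says that a source at the level $+\infty$, close to a large zero set, has to be balanced by a sink.

\begin{lem}\label{l:har}
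Let $z\geq0$ be finite outside a set of zero capacity, with $T_k(z)\in W^{1,p}(D)$ for all $k$ and $A(\nabla z)\in L^1(D)$. Let $\sigma$ be a finite diffuse signed measure and $\nu$ a finite nonnegative measure such that
\begin{equation}\label{S}
\int A(\nabla z)\cdot\nabla\big(\psi\,b(z)\big)\,dx=\int\psi\,b(z)\,d\sigma+b(\infty)\int\psi\,d\nu
\end{equation}
for every Lipschitz $\psi$ with compact support in $D$ and every Lipschitz $b$ that is constant for large arguments. If $B_{4r}\Subset D$ and $z$ vanishes on at least half of $B_r$, then
$$\nu(B_r)\leq C|\sigma|(B_{4r}).$$
\end{lem}

\begin{proof}
By scaling and homogeneity, it suffices to prove that $\nu(B_1)\leq C$ when $r=1$ and $|\sigma|(B_4)\leq1$. Put $\bar z=1+z$. Let $0<a<p-1$, $\gamma=p-1-a$, and let $\eta\geq0$ be Lipschitz and zero outside $B_4$. Take $\psi=\eta^p$ and $b(s)=(1+T_k(s))^{-a}$ in \eqref{S}, discard the nonnegative term containing $\nu$, and let $k\to\infty$. We get
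$$a\int\eta^p\bar z^{-a-1}|\nabla z|^p\,dx\leq p\int\eta^{p-1}|\nabla\eta|\,\bar z^{-a}|\nabla z|^{p-1}\,dx+\sup\eta^p .$$
The right-hand side is finite. The same computation with a larger cut-off function shows that $\bar z^{\gamma/p}\in W^{1,p}(B_4)$. By Young's inequality,
\begin{equation}\label{cac}
\int\eta^p\big|\nabla\bar z^{\gamma/p}\big|^p\,dx=\Big(\frac\gamma p\Big)^p\int\eta^p\bar z^{-a-1}|\nabla z|^p\,dx\leq C_a\gamma^p\Big(\int\bar z^\gamma|\nabla\eta|^p\,dx+\sup\eta^p\Big),
\end{equation}
where $C_a$ stays bounded as $a\uparrow p-1$.

Choose first $\eta(x)=\mathrm{dist}(x,\R^n\setminus B_4)$. The weighted Poincar\'e inequality of \cite{BoS} gives $\int_{B_4}|\varphi|^p\,dx\leq C\int\eta^p|\nabla\varphi|^p\,dx$ for every $\varphi\in W^{1,p}(B_4)$ vanishing on half of $B_1$. With $\varphi=\bar z^{\gamma/p}-1$, we obtain
$$\int_{B_4}\bar z^\gamma\,dx\leq C+C\,C_a\gamma^p\Big(\int_{B_4}\bar z^\gamma\,dx+1\Big).$$
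Hence $\int_{B_4}\bar z^\gamma\,dx\leq C$ for some small $\gamma=\gamma(n,p)>0$.

By \eqref{cac} and Sobolev's inequality, a bound for $\int\bar z^\gamma\,dx$, with $\gamma<p-1$, implies a bound for $\int\bar z^{\gamma\tau}\,dx$ on a smaller ball. After finitely many steps, $\int_{B_3}\bar z^\gamma\,dx\leq C(n,p,\gamma)$ for each $\gamma<(p-1)\tau$. Fix $a\in(0,p-1)$ with $1+a<\tau$. Since
$$|\nabla z|^{p-1}\leq\bar z^{-a-1}|\nabla z|^p+\bar z^{(1+a)(p-1)},$$
one more application of \eqref{cac} gives $\int_{B_2}|\nabla z|^{p-1}\,dx\leq C$. It remains to take $b\equiv1$ in \eqref{S}.
\end{proof}

\begin{prop}\label{p:rem}
Let $y$ be finite a.e., with $T_k(y)\in W^{1,p}(D)$ for all $k$. Assume that $F=A(\nabla y)\in L^1(D)$, that $\dv F=0$, and that there is a constant $K$ such that
\begin{itemize}
\item[(i)] $\int_D|\nabla T_k(y)|^p\,dx\leq Kk$ for all $k\geq1$;
\item[(ii)] $\dv(\chi_{\{y>t\}}F)$ is a measure of total variation at most $K$, for all $t\in\R$.
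\end{itemize}
Then $y\in W^{1,p}_\loc(D)$, and so $y$ is $p$-harmonic.
\end{prop}

\begin{proof}
The hypotheses also hold for $-y$, because $F=0$ a.e. on each level set of $y$. By (i), $T_k(|y|)/k\to0$ in $W^{1,p}(D)$, so $y$ is finite outside a set of zero capacity.

\emph{Step 1: decomposition of the flux.} Fix $t\geq0$ and let $z=(y-t)^+$. By (ii), $\rho_k=-\Delta_pT_k(z)$ is a measure of total variation at most $2K$, and it is diffuse. If $b$ vanishes on $[k,\infty)$, then
$$\int A(\nabla z)\cdot\nabla\big(\psi\,b(z)\big)\,dx=\int\psi\,b(z)\,d\rho_l\qquad\text{for all }l\geq k.$$
The choice $b(s)=(k-s)^+$ shows that $\rho_l=\rho_k$ on $\{z<k\}$. Therefore there is a finite diffuse measure $\sigma_t^+$ that agrees with $\rho_k$ on $\{z<k\}$ for each $k$. Testing $\rho_k$ with $\psi\,T_1((t-y)^+)$, we see that $\sigma_t^+$ is concentrated on $\{y\geq t\}$.

Define the finite measure $\nu^+=-\dv A(\nabla z)-\sigma_t^+$. Identity \eqref{S}, with $\sigma_t^+$ and $\nu^+$, holds when $b(\infty)=0$ and when $b\equiv1$, hence in general. Taking $b(s)=T_1((s+t-k)^+)$ and letting $k\to\infty$, we find
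$$\int\psi\,d\nu^+=\lim_{k\to\infty}\int_{\{k<y<k+1\}}\psi\,|\nabla y|^p\,dx .$$
Thus $\nu^+$ is nonnegative and independent of $t$. We define $\sigma_t^-$ and $\nu^-$ in the same way, starting from $-y$.

\emph{Step 2: $\nu^+=\nu^-=0$.} Let $\nu\geq0$ and $\sigma$ be finite measures, and let $G$ be a Borel set with $|\sigma|(G)=0$. Then
\begin{equation}\label{diff}
\liminf_{r\to0}\frac{|\sigma|(B_{4r}(x))}{\nu(B_r(x))}=0\qquad\text{for $\nu$-a.e. }x\in G.
\end{equation}
Indeed, $|\sigma|(B_r(x))/\nu(B_r(x))\to0$ for $\nu$-a.e. $x\in G$, by Besicovitch's theorem. Moreover, if $\nu(B_{4r}(x))/\nu(B_r(x))\to\infty$, then $r^{-n}\nu(B_r(x))\to0$, and this happens only on a $\nu$-null set.

For $t\in\mathbb N$, let $G_t$ be the set of common Lebesgue points $x$ of the functions $T_k(y)$, $k\in\mathbb N$, with $-\infty<y(x)<t$. Then $|\sigma_t^+|(G_t)=0$, and $\{y<t\}$ has density one at each point of $G_t$. By Lemma \ref{l:har}, $\nu^+(B_r(x))\leq C|\sigma_t^+|(B_{4r}(x))$ for $x\in G_t$ and small $r$. In view of \eqref{diff}, $\nu^+(G_t)=0$. Hence $\nu^+$ is concentrated on a set of zero capacity, and the same is true of $\nu^-$.

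Since $F=A(\nabla y^+)-A(\nabla y^-)$ is divergence free, $\sigma_0^++\nu^+=\sigma_0^-+\nu^-$. Separating the diffuse parts, we get
$$\sigma_0^+=\sigma_0^-=:\sigma,\qquad\nu^+=\nu^-=:\nu.$$
In any ball, one of the functions $y^+$, $y^-$ vanishes on at least half of the ball. Lemma \ref{l:har} then gives $\nu(B_r)\leq C|\sigma|(B_{4r})$ whenever $B_{4r}\Subset D$. As $\nu$ and $\sigma$ are mutually singular, \eqref{diff} forces $\nu=0$.

\emph{Step 3: finite energy.} The measure $\sigma$ is concentrated on both $\{y\geq0\}$ and $\{y\leq0\}$. So, for $z=y^+$ or $z=y^-$, the right-hand side of \eqref{S} vanishes whenever $b(0)=0$. Let $\bar z=1+z$ and consider the property
$$P(a):\qquad\bar z^{a-1}|\nabla z|^p\in L^1_\loc(D).$$
Summing (i) over dyadic levels shows that $P(a)$ holds for all $a<0$. Suppose that $P(a)$ holds for some $a>1-p$. Then $\bar z^{(a+p-1)\tau}\in L^1_\loc$ by Sobolev's embedding. With $a'=a+(a+p-1)(\tau-1)/p$, Young's inequality gives
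$$\bar z^{a'}|\nabla z|^{p-1}\leq\bar z^{a-1}|\nabla z|^p+\bar z^{(a+p-1)\tau}\in L^1_\loc .$$
If $a'>0$, we take $b(s)=(1+T_k(s))^{a'}-1$ in \eqref{S}, let $k\to\infty$, and obtain $P(a')$. Starting from a negative $a$ so close to zero that $a'>0$, we reach $P(1)$ in finitely many steps.
\end{proof}

\section{Stability of the coincidence set and proofs of the main results}\label{s5}

Fix $s=(2n+1)/(2n+2)$, so that $s<1$ and $s(1+1/n)>1$. The following proposition is the core of the paper. The essential point is that $K$ may be arbitrarily large.

\begin{prop}\label{p:key}
For every $\Lambda\geq1$ there exists $\kappa=\kappa(n,p,\Lambda)\in(0,1)$ with the following property. For every $K\geq1$ there is an integer $I=I(n,p,\Lambda,K)\geq1$ such that no regular solution $u$, level $\lambda>0$ and ball $B$ of radius $r$, with $B^*:=16B\subset\Om$, satisfy all of these conditions:
\begin{itemize}
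\item[(a)] $(|V-W_\lambda|)_B=\kappa\lambda r$ and $(|V-W_\lambda|)_{B^*}\leq16\kappa\lambda r$;
\item[(b)] $\cN V\leq\Lambda\lambda$ at some point of $B^*$;
\item[(c)] $|O_{2^i\lambda}\cap B^*|\leq K2^{-is}|B^*|$ for $1\leq i\leq I$, and $|O_{2^I\lambda}\cap B^*|\leq K2^{-I}|B^*|$;
\item[(d)] $|\{\cM f>2^{-I}\lambda\}\cap B^*|\leq2^{-I}|B^*|$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\kappa\in(0,1)$ and $K\ge1$, and suppose that for every $j\geq1$ there is a solution $u_j$ satisfying (a)--(d) with $I=j$. We shall prove that $\kappa$ is bounded below by a positive constant depending only on $n$, $p$ and $\Lambda$. Constants $C$ do not depend on $\kappa$, $K$ or $\Lambda$.

By translation, scaling and homogeneity, we may assume $B=B_1$ and $\lambda=1$. Denote by $v_{j,i}$, $W_{j,i}$, $g_{j,i}$ and $E_{j,i}$ the objects of Proposition \ref{p:obs} for $u_j$ at the level $2^i$. We pass to subsequences without relabeling.

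\emph{Step 1: convergence of the stresses.} Let $c_j=(V_j)_{B_8}$. By (b) and (a),
\begin{equation}\label{k1}
\|V_j-c_j\|_{L^1(B_8)}\leq C\Lambda,\qquad\|V_j-W_{j,0}\|_{L^1(B_8)}\leq C\kappa .
\end{equation}
Let $i_0$ be large, depending on $K$ and $n$. By (c), (d), \eqref{EO}, the bound $|f_j|\leq C\cM f_j$ and Lemma \ref{l:wh}, for $i_0\leq i\leq j$ we have
\begin{equation}\label{k2}
|E_{j,i}\cap B_4|\leq CK2^{-is}<\tfrac12|B_4|,\qquad\|V_j-W_{j,i}\|_{L^1(B_8)}\leq C2^i(K2^{-is})^{1+1/n}.
\end{equation}
The bounds $CK2^{-is}$ and $C2^i(K2^{-is})^{1+1/n}$ both tend to zero as $i\to\infty$.

By \eqref{hol}, for fixed $i\geq i_0$, and also for $i=0$, the fields $W_{j,i}-c_j$ are bounded in $C^{0,\alpha}(B_4)$. We may thus assume that
$$W_{j,i}-c_j\longrightarrow Y_i\quad\text{uniformly in }B_4,\qquad\text{with}\quad\|Y_0\|_{C^{0,\alpha}(B_4)}\leq C\Lambda .$$
By \eqref{k2}, $V_j-c_j$ converges in $L^1(B_4)$ to a field $Y$, and $Y_i\to Y$ in $L^1(B_4)$. Furthermore $\|Y\|_{L^1(B_4)}\leq C\Lambda$. By (d), $\cM f_j\leq2^{-j}$ at some point of $B_{16}$, so $f_j\to0$ as distributions in $B_4$. Therefore $\dv Y=0$.

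\emph{Step 2: convergence of the potentials.} We may assume that one of two cases occurs.
\begin{itemize}
\item \emph{Bounded case:} $c_j\to c$. Let $s_j=1$, let $\ell_j$ be a constant, and put $\Psi(\xi)=A^{-1}(c+\xi)$.
\item \emph{Unbounded case:} $|c_j|\to\infty$ and $c_j/|c_j|\to e$. Let $s_j=|c_j|^{p'-2}$, let $\ell_j$ be affine with gradient $A^{-1}(c_j)$, and put $\Psi(\xi)=\xi+(p'-2)(e\cdot\xi)e$.
\end{itemize}
In both cases $\Psi$ is a monotone homeomorphism of $\R^n$, and the maps
$$\Psi_j(\xi)=\frac{A^{-1}(c_j+\xi)-\nabla\ell_j}{s_j}$$
converge to $\Psi$ locally uniformly. Write $\hat u_j=(u_j-\ell_j)/s_j$ and $\hat v_{j,i}=(v_{j,i}-\ell_j)/s_j$, and fix the additive constant in $\ell_j$ by requiring $\hat v_{j,i_0}(0)=0$. Then $\nabla\hat v_{j,i}=\Psi_j(W_{j,i}-c_j)$ converges uniformly in $B_4$ to $\Psi(Y_i)$.

For $i\geq i_0$, the functions $\hat v_{j,i}$ and $\hat v_{j,i_0}$ agree somewhere in $B_4$, by \eqref{k2}. Hence we may assume $\hat v_{j,i}\to y_i$ uniformly in $B_4$. Again by \eqref{k2}, $\hat u_j$ converges in measure, and so along a subsequence a.e., to a function $y$ that is finite a.e. Moreover, $y_i\to y$ in measure.

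\emph{Step 3: regularity of the limit.} We claim that
\begin{equation}\label{k3}
y\in C^1(B_3),\qquad\nabla y=\Psi(Y),\qquad\|Y\|_{C^{0,\alpha}(B_1)}\leq C\Lambda .
\end{equation}
In the unbounded case $\Psi$ is linear, so $\nabla y_i=\Psi(Y_i)\to\Psi(Y)$ in $L^1(B_4)$. Thus $y\in W^{1,1}(B_4)$ solves $\dv(\Psi^{-1}\nabla y)=0$. This equation has constant coefficients, with ellipticity depending only on $p$, and \eqref{k3} follows from Weyl's lemma and interior estimates.

In the bounded case we use the top level, $\varphi_j=\hat v_{j,j}$. By \eqref{k2}, $\varphi_j\to y$ in measure and $A(\nabla\varphi_j)=W_{j,j}\to F:=c+Y$ in $L^1(B_4)$. We have $|g_{j,j}|\leq2^j$, and $|g_{j,j}|=|f_j|\leq C2^{-j}$ outside $O_{2^j}\cup\{\cM f_j>2^{-j}\}$. So the last condition in (c) and (d) give
$$\|g_{j,j}\|_{L^1(B_4)}\leq CK.$$
Let $\zeta\in C_c^\infty(B_4)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ in $B_3$. Testing with $\zeta T_k(\varphi_j)$ gives $\int_{B_3}|\nabla T_k(\varphi_j)|^p\,dx\leq K'k$, where $K'$ does not depend on $j$ or $k$. Testing with $\psi\,T_\eps((\varphi_j-t)^+)/\eps$, $\psi\geq0$, and letting $\eps\to0$, we see that
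$$\dv\big(\chi_{\{\varphi_j>t\}}W_{j,j}\big)+\chi_{\{\varphi_j>t\}}\,g_{j,j}$$
is a nonnegative measure. The choice $\psi=\zeta$ bounds its mass in $B_3$ independently of $j$ and $t$.

Consequently $T_k(\varphi_j)\rightharpoonup T_k(y)$ in $W^{1,p}(B_3)$. Since $\nabla\varphi_j\to A^{-1}(F)$ in measure, we have $A(\nabla y)=F$. In particular $F=0$ a.e. on each level set of $y$, so $\chi_{\{\varphi_j>t\}}W_{j,j}\to\chi_{\{y>t\}}F$ in $L^1(B_3)$ for every $t$. The hypotheses of Proposition \ref{p:rem} therefore hold in $B_3$. Thus $y$ is $p$-harmonic, and \eqref{k3} follows from \eqref{hol}.

\emph{Step 4: the $L^1$-contraction in the limit.} We may assume that $g_{j,0}\rightharpoonup g$ weakly-$*$ in $L^\infty(B_4)$, so that $-\dv(Y_0-Y)=g$, and that $\hat v_{j,0}(0)$ converges in $[-\infty,+\infty]$. Then $\hat u_j-\hat v_{j,0}\to w$ a.e. in $B_3$, where either $w\equiv\pm\infty$, or $w\in C^1(B_3)$ and $\nabla w=\Psi(Y)-\Psi(Y_0)$. By Proposition \ref{p:obs}(i), $g=\sign w$ a.e. in $\{w\neq0\}$.

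Let $\zeta\in C_c^\infty(B_2)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ in $B_1$. We test with $\zeta T_\eps(w)/\eps$, which equals $\pm\zeta$ if $w$ is infinite. Since $(Y_0-Y)\cdot\nabla T_\eps(w)\leq0$, letting $\eps\to0$ and using \eqref{k1} we obtain
$$|\{w\neq0\}\cap B_1|\leq C\int_{B_2}|Y-Y_0|\,dx\leq C\kappa .$$
On the coincidence set $\{w=0\}$ we have $\nabla w=0$, hence $Y=Y_0$, almost everywhere. By the equality in (a),
$$\kappa|B_1|=\int_{B_1}|Y-Y_0|\,dx\leq C\kappa\,\sup_{B_1}|Y-Y_0| .$$
On the other hand, $Y-Y_0$ has norm at most $C\kappa$ in $L^1(B_1)$ and at most $C\Lambda$ in $C^{0,\alpha}(B_1)$. By interpolation, $\sup_{B_1}|Y-Y_0|\leq C\kappa^\theta\Lambda^{1-\theta}$, with $\theta=\alpha/(n+\alpha)$. Thus $1\leq C\kappa^\theta\Lambda^{1-\theta}$, which is false if $\kappa$ is small enough.
\end{proof}

We can now prove the estimates.

\medskip
\noindent\emph{Proof of Theorems} \ref{thm1} \emph{and} \ref{thm2}.
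\emph{Step 1: choice of the constants.} With $C_1$ as in Lemma \ref{l:N}, fix an integer $J\geq2$ and a number $K\geq1$ such that
\begin{equation}\label{choice}
5^nC_12^{-J/2}\leq\frac14,\qquad\frac{5^n}K\Big(2+\sum_{i\geq1}2^{-i(1-s)/2}\Big)\leq\frac14 .
\end{equation}
Let $\kappa$ and $I$ be given by Proposition \ref{p:key} for $\Lambda=3\cdot2^J$ and this $K$. Define
$$q_0=\max\Big\{\frac{1+s}2,\ 1-\frac1I\Big\},$$
and let $q_0<q\leq1$. From now on, constants may also depend on $q$.

\emph{Step 2: a recursive inequality.} Let $u$ be a regular solution. We assume, by homogeneity, that $\|\cM f\|_q\leq1$ if $\Om=\R^n$, and that $\|\cM f\|_{L^q(B_2)}+\|V\|_{p'}\leq1$ if $\Om=B_4$.

Let $\lambda=2^k$ and $x\in O_\lambda\cap U_k$. The function $r\mapsto r^{-1}(|V-W_\lambda|)_{B_r(x)}$ is continuous, exceeds $\kappa\lambda$ somewhere, and tends to zero at infinity. Let $r_x$ be the largest radius at which it equals $\kappa\lambda$. Then $B_{r_x}(x)$ satisfies (a), and
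$$r_x^{n+1}\leq\frac{\|V-W_\lambda\|_1}{\kappa\lambda|B_1|}.$$
If $\Om=B_4$, then $\|V-W_\lambda\|_1\leq C$. Hence there is $k_0=k_0(n,p)$ such that, for $k\geq k_0$, we have $B_{16r_x}(x)\subset U_{k+1}$ and Lemma \ref{l:N} applies. If $\Om=\R^n$, let $k_0$ be any integer.

By Vitali's lemma, there is a disjoint family of balls $B_{16r_x}(x)$ whose fivefold dilates cover $O_\lambda\cap U_k$. By Proposition \ref{p:key}, each ball of the family violates (b), (c) or (d). Those violating (b) lie in $\{\cN V>3\cdot2^{k+J}\}\cap U_{k+J-1}$, a set estimated by Lemma \ref{l:N}. Adding up, we obtain, for $k\geq k_0$,
\begin{equation}\label{rec}
\begin{split}
5^{-n}m_k\leq{}&C_1(m_{k+J}+d_{k+J})+\frac1K\sum_{i=1}^I2^{is}m_{k+i}+\frac{2^I}K\,m_{k+I}\\
&+2^I\big|\{\cM f>2^{k-I}\}\cap U_{k+1}\big| .
\end{split}
\end{equation}

\emph{Step 3: summation.} By Proposition \ref{p:obs}, $m_k=0$ for large $k$. Downward induction in \eqref{rec} shows that each $m_k$, $k\geq k_0$, is finite. So $S=\sum_{k\geq k_0}2^{kq}m_k$ is finite. Since $q<2$ and $|f|\leq C\cM f$, our normalization gives
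$$\sum_{k\geq k_0}2^{kq}\Big(d_k+\big|\{\cM f>2^{k-I}\}\cap U_{k+1}\big|\Big)\leq C.$$
Multiplying \eqref{rec} by $2^{kq}$ and summing, we find
$$S\leq5^n\Big(C_12^{-Jq}+\frac1K\sum_{i=1}^I2^{i(s-q)}+\frac{2^{I(1-q)}}K\Big)S+C\leq\frac S2+C,$$
by \eqref{choice} and the definition of $q_0$. Thus $S\leq C$, and Lemma \ref{l:N} yields
$$\sum_{k\geq k_0}2^{kq}\big|\{\cN V>3\cdot2^k\}\cap U_{k-1}\big|\leq C.$$
If $\Om=\R^n$, the constant does not depend on $k_0$, and letting $k_0\to-\infty$ proves \eqref{main} for regular solutions. If $\Om=B_4$, the levels below $k_0$ contribute a bounded amount on $B_1$. Also, $\cM f\leq\cM_1f+C\|V\|_{p'}$ in $B_2$. Hence, for regular solutions,
\begin{equation}\label{locreg}
\|\cN V\|_{L^q(B_1)}\leq C\big(\|\cM_1f\|_{L^q(B_2)}+\|V\|_{p'}\big).
\end{equation}

\emph{Step 4: general solutions.} Let $u$ be as in either theorem, let $\phi_\eps$ be a standard mollifier, $0<\eps<1$, and set $f_\eps=-\dv(V*\phi_\eps)\in L^\infty$. If $\psi$ is admissible in the definition of $\cM$ at radius $r$, then $C^{-1}\psi*\phi_\eps$ is admissible at radius $r+\eps$. So $\cM f_\eps\leq C\cM f$ in $\R^n$ in the global case, and $\cM_1f_\eps\leq C\cM_2f$ in $B_2$ in the local one. In the global case it follows that $f_\eps\in L^q\cap L^\infty\subset L^1$.

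Solve $-\Delta_pu_\eps=f_\eps$ by minimization, with $\nabla u_\eps\in L^p(\R^n)$ or with $u_\eps-u\in W^{1,p}_0(B_4)$, respectively. Then $u_\eps$ is a regular solution, and
$$\int_\Om\big(A(\nabla u_\eps)-A(\nabla u)\big)\cdot\nabla(u_\eps-u)\,dx=\int_\Om(V*\phi_\eps-V)\cdot\nabla(u_\eps-u)\,dx .$$
By the usual monotonicity inequalities for $A$, we have $V_\eps:=A(\nabla u_\eps)\to V$ in $L^{p'}$. Thus $\cN V\leq\liminf\cN V_\eps$ pointwise, and both estimates follow from Step 3 and Fatou's lemma.

The equivalence in Theorem \ref{thm1} is a consequence of \eqref{easy}. Finally, if $q=1$ in Theorem \ref{thm2}, the gradients of the mollifications of $V$ are dominated in $B_1$ by the integrable function $C\cN_1V$, so $V\in W^{1,1}(B_1)$.\qed

\medskip
\noindent\emph{Proof of Theorem} \ref{thm3}. By the atomic decomposition \cite{St}, there are bounded functions $f_j$, with compact support and zero mean, converging to $f$ in $\cH^q$. By Poincar\'e's inequality and minimization, there are solutions $u_j$ with data $f_j$ and $\nabla u_j\in L^p$. Their stresses satisfy $\|\cN V_j\|_q\leq C\|f_j\|_{\cH^q}$.

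Since $B_r(x)\subset B_{2r}(x')$ for every $x'\in B_r(x)$,
$$\big(|V_j-(V_j)_{B_r(x)}|\big)_{B_r(x)}\leq Cr\min\big\{\cN V_j(x),\ r^{-n/q}\|\cN V_j\|_q\big\}.$$
The means of $V_j\in L^{p'}$ over large balls tend to zero. Summing over dyadic radii, we get, for a.e. $x$,
$$|V_j(x)|\leq C\,\cN V_j(x)^{1-q/n}\|\cN V_j\|_q^{q/n},\qquad|V_j(x)-(V_j)_{B_r(x)}|\leq Cr\,\cN V_j(x).$$
The first inequality gives $\|V_j\|_{q^*}\leq C\|\cN V_j\|_q$, where $q^*>1$. The second shows that the averages $(V_j)_{B_r(\cdot)}$, which are equicontinuous for fixed $r$, approximate $V_j$ in measure as $r\to0$, uniformly in $j$. Hence a subsequence converges to some $V$ in $L^1_\loc$ and a.e. Clearly $-\dv V=f$, and \eqref{ex} follows from Fatou's lemma and \eqref{easy}.

In case (i), $\nabla u_j=A^{-1}(V_j)$ is bounded in $L^{(p-1)q^*}$ and converges a.e. It therefore converges in $L^1_\loc$, and the limit $A^{-1}(V)$ is a gradient.

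In case (ii), $f_j\to f$ in $L^1$. Normalize $u_j$ to lie in $L^{np/(n-p)}$. Then $\int|\nabla T_k(u_j)|^p\,dx\leq Ck$ for all $k>0$. As in \cite{B6}, a subsequence converges a.e. to a function $u$, finite a.e., whose truncations have finite energy and vanish at infinity, and $A(\nabla u)=V$. For $\varphi\in C_c^\infty$, we test the equation of $u_j$ with $T_k(u_j-\varphi)$. Fatou's lemma and the $L^1_\loc$ convergence of $V_j$ give
$$\int A(\nabla u)\cdot\nabla T_k(u-\varphi)\,dx\leq\int f\,T_k(u-\varphi)\,dx .$$
So $u$ is an entropy solution, and it is unique by \cite[Theorem 5.1]{B6}.\qed

\medskip
\noindent\emph{Proof of Corollary} \ref{cor}. Part (i) follows from Theorem \ref{thm3}, the inclusion $\cH^1\subset L^1$, the Sobolev--Lorentz inequality $\|V\|_{L^{n/(n-1),1}}\leq C\|\nabla V\|_1$ of \cite{Alv}, and the estimate $\|\det\nabla\Phi\|_{\cH^1}\leq C\|\nabla\Phi\|_n^n$ of \cite{CLMS}. In (ii), Theorem \ref{thm2} gives $V\in W^{1,1}_\loc\subset L^{n/(n-1),1}_\loc$. Hence $|\nabla u|=|V|^{1/(n-1)}\in L^{n,n-1}_\loc$, and the exponential integrability follows from the embedding theorem of Br\'ezis and Wainger \cite{BW}.\qed

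\end{document}
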